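\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Fact}[Th]{Fact}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Rigidity thresholds for polynomial orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

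\begin{abstract}
We ask how much uniform rigidity forces all polynomial orbits of a totally uniquely ergodic system to be equidistributed. We prove that in every degree some rigidity exponent smaller than $1$ is sufficient, and that for quadratic polynomials the critical exponent is exactly $1/2$. The examples below the threshold can be area-preserving $C^\infty$ diffeomorphisms of $\T^2$ or distal $C^\infty$ skew products on $\T^3$, and the set of powers along which their averages diverge can be prescribed.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$, all of whose nonzero powers are uniquely ergodic, with invariant measure $\mu$. Such a system is called totally uniquely ergodic. Given a nonconstant $P\in\Z[t]$, we say that the orbit of $w\in X$ along $P$ is equidistributed if
\begin{equation}\label{avg}
\frac1N\sum_{m=1}^N f(T^{P(m)}w)
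\end{equation}
tends to $\int f\,d\mu$ for each $f\in C(X)$. Bourgain's theorem \cite{Bo89} gives this for almost every $w$. It can fail at individual points, as shown by the examples of Pavlov \cite{Pavlov}. Continuous skew products with irregular behaviour along the squares were built in \cite{KLR}. To reach every point one therefore needs quantitative information about $T$.

One such piece of information is a rate of rigidity.

\begin{Def}
Let $0<\theta<1$. We call $T$ \textit{$\theta$-rigid} if there is an increasing sequence $(q_n)$ of positive integers, with $\gcd(q_n,q_{n+1})$ bounded, such that
\begin{equation}\label{rigid}
\lim_{n\to\infty}\ \max_{0\le h\le q_{n+1}^{\theta}}\ \sup_{w\in X}\dist(T^{hq_n}w,w)=0.
\end{equation}
\end{Def}

An irrational rotation is $\theta$-rigid for every $\theta<1$. Kasprzak \cite{Ka1} proved that, apart from degenerate cases, condition \eqref{rigid} with $\theta=4/5$ makes all square orbits equidistributed, and that it can hold in weakly mixing systems. This leaves two problems. The first is whether a condition of this kind controls polynomials of higher degree; it is pointed out in \cite{Ka2} that the method of \cite{Ka1} does not. The second is to find the correct exponent.

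We solve the first problem in all degrees and the second in degree two. For $k\ge2$ put
\[
s_k=\min\left(2^{k-2},\,1+\tbinom k2\right),\qquad \theta_k=1-\frac1{1+(k-1)s_k}.
\]
Thus $\theta_2=1/2$, $\theta_3=4/5$, and $1-\theta_k\sim 2k^{-3}$.

\begin{Th}\label{positive}
Let $T$ be totally uniquely ergodic and $\theta$-rigid for some $\theta>\theta_k$. Then for every $P\in\Z[t]$ of degree $k$ and every $f\in C(X)$ the averages \eqref{avg} converge to $\int f\,d\mu$, uniformly in $w\in X$.
\end{Th}

In the other direction we prove the following. Here $f_0$ denotes the function $\cos 2\pi y_*$ on a torus, where $y_*$ is the last coordinate.

\begin{Th}\label{negative}
Let $D\subset\{2,3,\ldots\}$ be nonempty, let $k_0=\min D$, and let $0\le r<k_0-1$. Consider the following classes of maps:
\begin{enumerate}[\rm(a)]
\item area-preserving $C^\infty$ diffeomorphisms of $\T^2$;
\item maps $(x,y_1,y_2)\mapsto(x+\alpha,\,y_1+g_1(x),\,y_2+g_2(x,y_1))$ of $\T^3$, with real $g_1,g_2\in C^\infty$;
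\item maps $(x,y)\mapsto(x+\alpha,\,y+g(x))$ of $\T^2$, with real $g\in C^r$.
\end{enumerate}
Each of them contains a minimal, totally uniquely ergodic $T$ such that:
\begin{enumerate}[\rm(1)]
\item $T$ is $\theta$-rigid for every $\theta<1-1/k_0$;
\item for every positive integer $l\notin D$, all orbits along $t^l$ are equidistributed;
\item for a residual set of $w$ and every $P\in\Z[t]$ with $\deg P\in D$, the averages \eqref{avg} of $f_0$ have upper limit $1$ and lower limit $-1$.
\end{enumerate}
\end{Th}

\begin{Cor}
For a quadratic $P\in\Z[t]$, the infimum of the $\theta$ for which all orbits along $P$ are equidistributed in every totally uniquely ergodic $\theta$-rigid system equals $1/2$. For $P$ of degree $k\ge3$ it lies in $[1-1/k,\theta_k]$.
\end{Cor}

The maps in (b) are distal and satisfy $\|DT^n\|=O(n^2)$. So smoothness, distality, polynomial growth of derivatives and uniform rigidity together do not give equidistribution along the squares. Part (c) shows that no finite smoothness of an Anzai skew product guarantees equidistribution along all polynomials. We do not decide the case $\theta=1/2$, the exact threshold for $k\ge3$, or whether the examples (a) and (b) can be real-analytic.

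Our starting point is the construction of Toeplitz systems in \cite{Ka2}, which builds on \cite{FKL}. There a system is treated as a limit of periodic ones. Positions are left undetermined at $k$-th power residues modulo a product of many primes, and are later filled so as to bias the averages along $t^k$. Residues that resemble $l$-th powers are discarded, and the Weil bound shows that no translate of the $l$-th powers notices the remaining ones.

This cannot be copied directly. A small smooth perturbation of a periodic map acts slowly, so it cannot single out a residue class of times. We get around this with an auxiliary coordinate which at time $t$ equals $P^{-1}(t)/q$ modulo $1$. It moves slowly, and yet at time $t=P(m)$ it records $m$ modulo $q$. Small neighbourhoods of the points $j/q$ then take over the role of the undetermined positions. The speed of this coordinate produces the exponent $1-1/k$.

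In Section \ref{secpos} we prove Theorem \ref{positive}. As in \cite{KLR} and \cite{Ka1}, we replace pieces of an orbit by periodic sequences. We then smooth them using the preceding period, and need only a mean square estimate for Weyl sums, which is uniform over translates.

In Section \ref{secres} we choose the residues $j$, following the idea of \cite{Ka2}. In Section \ref{secneg} we prove Theorem \ref{negative} by the conjugation method of Anosov and Katok \cite{AK,FK}.

\section{Preliminaries and facts}

\subsection{Exponential sums}
We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$, and $\|x\|$ is the distance from $x$ to $\Z$. The symbol $\E$ denotes an average over a finite set, and $\E_{m\le M}$ is taken over $1\le m\le M$.

\begin{Th}[Weyl; see \cite{GT}, Proposition 4.3]\label{weylinv}
For $l\ge1$ and $\eps>0$ there is $C=C(l,\eps)$ with the following property. Let $g=\sum_{i\le l}g_it^i\in\R[t]$ and $M\ge1$. Suppose that $\abs{\E_{m\le M}e(g(m))}\ge\eps$, or that at least $\eps M$ of the values $g(1),\ldots,g(M)$ lie modulo $1$ in one arc of length at most $\eps/2$. Then there is an integer $1\le n\le C$ with $\|ng_i\|\le CM^{-i}$ for $1\le i\le l$.
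\end{Th}

An immediate consequence is

\begin{Fact}\label{near}
Let $\xi$ be irrational, $l\ge1$ and $\eps>0$. There are $M_1$ and a neighbourhood of $\xi$ in $\T$ such that $\abs{\E_{m\le M}e(\xi'm^l)}<\eps$ for all $\xi'$ in this neighbourhood and all $M\ge M_1$.
\end{Fact}

\begin{Th}\label{weylineq}
Let $g\in\R[t]$ have degree at most $k\ge2$, and let $\xi$ be its coefficient of $t^k$. Let $S=\E_{m\in I}e(g(m))$, where $I$ consists of $B$ consecutive integers. Then
\begin{equation}\label{differencing}
|S|^{2^{k-1}}\ll_k \frac1B+\frac1{B^k}\sum_{1\le h_1,\ldots,h_{k-1}\le B}\min\left(B,\frac1{\|k!\,h_1\cdots h_{k-1}\xi\|}\right).
\end{equation}
If $k\ge3$ and $\xi$ is rational with reduced denominator $n$, then
\begin{equation}\label{vinogradov}
|S|\ll_{k,\eps}B^\eps\left(\frac1n+\frac1B+\frac n{B^k}\right)^{1/(k(k-1))}.
\end{equation}
\end{Th}

The first bound is Weyl differencing (see the proof of Lemma 2.4 in \cite{Vaughan}). The second is Theorem 5 in \cite{Bo17}, a consequence of \cite{BDG}.

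\begin{Th}[\cite{Weil}; see also \cite{CP}]\label{weil}
Let $p$ be prime, let $\chi$ be a multiplicative character of $\F_p$, and let $g,\phi\in\F_p[t]$ with $g\ne0$ and $1\le\deg\phi<p$. Then
\[
\Big|\sum_{x\in\F_p}\chi(g(x))e_p(\phi(x))\Big|\le(\deg g+\deg\phi)\sqrt p .
\]
\end{Th}

We also need a standard compactness argument.

\begin{Lemma}\label{uniform}
Let $\Psi:\Z/q\Z\times\T\to\C$ be continuous, $l\ge1$ and $\eps>0$. Assume that
\[
\limsup_{M\to\infty}\Big|\E_{m\le M}\Psi(m,\pi(m))\Big|\le\eps
\]
for every $\pi\in\R[t]$ of degree less than $l$. Then for all large $B$ we have $|\E_{m\in I}\Psi(m,\pi(m))|\le2\eps$ for every such $\pi$ and every set $I$ of $B$ consecutive integers.
\end{Lemma}

\begin{proof}
Consider the homeomorphism
\[
(j,z_0,\ldots,z_{l-1})\mapsto(j+1,\,z_0+z_1,\ldots,z_{l-2}+z_{l-1},\,z_{l-1})
\]
of $\Z/q\Z\times\T^l$. The first two coordinates of its orbits are exactly the sequences $(m,\pi(m))$, started at arbitrary $m$. If the conclusion fails, a weak limit of measures on longer and longer orbit segments is an invariant probability measure $\nu$ with $|\int\Psi\,d\nu|\ge2\eps$. By Birkhoff's theorem this contradicts the assumption.
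\end{proof}

\subsection{Conjugates of rotations}\label{conj}
Fix $D$, $k_0$, $r$ and one of the classes in Theorem \ref{negative}. Points of the torus $\T^d$ are written $(x,y)$ with $x\in\T$ and $y\in\T^{d-1}$. We put
\[
R_\alpha(x,y)=(x+\alpha,y),\qquad \overline F(y)=\int_\T F(x,y)\,dx .
\]

Let $\cX$ be the chosen class, with the $C^\infty$ topology in cases (a) and (b) and the $C^r$ topology in case (c). It is completely metrizable. Let $\cG$ be the group of $C^\infty$ elements of $\cX$. It contains all translations and preserves Lebesgue measure, and conjugation by a fixed element of $\cG$ is continuous on $\cX$. For $H\in\cG$ we write $T_{H,\alpha}=HR_\alpha H^{-1}$.

\begin{Def}
A \textit{bound} is a quadruple $(f,l,\eps,M_0)$, where $f$ is smooth with integral zero, $l\notin D$ is a positive integer, $\eps>0$ and $M_0\ge1$. A map $T$ \textit{obeys} this bound if
\[
\sup_{M\ge M_0}\ \sup_w\Big|\E_{m\le M}f(T^{m^l}w)\Big|<\eps .
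\]
\end{Def}

For irrational $\alpha$ the averages of $f$ along $t^l$ under $T_{H,\alpha}$ converge uniformly to $\overline{f\circ H}\circ H^{-1}$, by Fact \ref{near}. This gives

\begin{Fact}\label{circle}
For irrational $\alpha$, the map $T_{H,\alpha}$ obeys $(f,l,\eps,M_0)$ for some $M_0$ if and only if $\|\overline{f\circ H}\|_\infty<\eps$.
\end{Fact}

\begin{Def}
An \textit{approach} to a reduced fraction $u/q$ is a sequence of maps $h_i\in\cG$ and irrational numbers $\vartheta_i\to0$ such that, with $\alpha_i=(u+\vartheta_i)/q$,
\[
h_iR_{\alpha_i}h_i^{-1}\to R_{u/q}\ \text{ in }\cX,\qquad \sup_i\,\Lip(h_i)\,|\vartheta_i|^{1/k_0}<\infty .
\]
Let $\cL$ be a finite set of positive integers. The approach is \textit{$(\cL,K,\eta)$-good} if there is $M_2$ such that for all large $i$ we have
\begin{equation}\label{good}
\Big|\E_{m\le M}\gamma(h_iR_{m^l\alpha_i}w)\Big|\le\eta
\end{equation}
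for all $M\ge M_2$, $l\in\cL$, $w\in\T^d$, and all characters $\gamma(x,y)=e(ax+b\cdot y)$ with $0<|a|\le K$ and $|b|_\infty\le K$.
\end{Def}

\begin{Lemma}\label{stable}
Let $\alpha$ be irrational, and let $T_{H,\alpha}$ obey finitely many bounds, with exponents in $\cL$. Then there are $K$, $\eta>0$ and a neighbourhood $U$ of $\alpha$ with the following property. For every $u/q\in U$ and every $(\cL,K,\eta)$-good approach to $u/q$, the maps $T_{Hh_i,\alpha_i}$ obey the same bounds for all large $i$.
\end{Lemma}

\begin{proof}
It suffices to treat one bound $(f,l,\eps,M_0)$. Choose $\delta>0$ such that $T_{H,\alpha}$ also obeys $(f,l,\eps-3\delta,M_0)$, and put $F=f\circ H$. Then $\|\overline F\|_\infty<\eps-3\delta$.

Approximate $F-\overline F$ within $\delta$ by a trigonometric polynomial in which all characters have $a\neq0$. Let $K$ bound its frequencies, and choose $\eta$ so that $\eta$ times the sum of the moduli of its coefficients is at most $\delta$. For any $h\in\cG$, $\alpha'$ and $M$, the estimates \eqref{good} for $h,\alpha'$ then imply
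\begin{equation}\label{slack}
\sup_w\Big|\E_{m\le M}f(T_{Hh,\alpha'}^{m^l}w)\Big|\le\eps-\delta .
\end{equation}

First take $h=\mathrm{id}$. Fact \ref{near} gives \eqref{slack} for $\alpha'$ near $\alpha$ and $M\ge M_1$. For $M_0\le M<M_1$ it holds by continuity, if $\alpha'$ is close enough to $\alpha$. This defines $U$.

Now take a good approach to $u/q\in U$. For large $i$ we have \eqref{slack} with $h_i,\alpha_i$ for all $M\ge M_2$. The finitely many $M_0\le M<M_2$ are covered by the convergence $T_{Hh_i,\alpha_i}\to T_{H,u/q}$.
\end{proof}

\section{Main result for $\theta>\theta_k$}\label{secpos}

We first prove an estimate modulo a single integer. Averaging Weyl's inequality over multiples of one frequency is a classical device; see \cite{Baker}.

\begin{Lemma}\label{meansquare}
Fix $P\in\Z[t]$ of degree $k\ge2$, a number $\theta\in(\theta_k,1)$, and $g_0\ge1$. There is $\delta>0$ for which the following holds. Let $q,Q$ be positive integers with $\gcd(q,Q)\le g_0$. Let $I$ consist of $B$ consecutive integers, where $\frac12Q^{\theta/(k-1)}\le B\le Q$. Put
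\[
S(a)=\E_{m\in I}e_Q(aP(m)),\qquad \nu(a)=\E_{0\le h<Q^\theta}e_Q(ahq).
\]
Then, with an implied constant depending only on $P$, $\theta$ and $g_0$,
\[
\sum_{\substack{a\bmod Q\\ Q\nmid aq}}|\nu(a)|^2|S(a)|^2\ll Q^{-\delta}.
\]
\end{Lemma}

\begin{proof}
Write $g=\gcd(q,Q)$, $q'=q/g$ and $Q'=Q/g$, and let $c$ be the leading coefficient of $P$. Let $b(a)$ be a residue of $aq'$ modulo $Q'$ of least absolute value. Each value of $b$ comes from $g$ residues $a$, and $Q\mid aq$ exactly when $b(a)=0$. With $A_0=Q^{1-\theta}$ we have $|\nu(a)|\le\min(1,A_0/|b(a)|)$. So the sum in the lemma is
\begin{equation}\label{dyadic}
\ll\sum_{\substack{i\ge0\\ 2^iA_0\le2Q}}4^{-i}\,\Sigma(2^iA_0),\qquad\text{where}\quad\Sigma(A)=\sum_{0<|b(a)|\le A}|S(a)|^2 .
\end{equation}
Fix $A_0\le A\le 2Q$. Since $B^{k-1}\gg Q^\theta$, we have
\begin{equation}\label{QB}
Q/B^k\ll A/B .
\end{equation}

We apply \eqref{differencing} with $\xi=ca/Q$. Note that $\|y\|\ge\|gy\|/g$, and that $ga/Q\equiv b(a)\bar q/Q'\pmod 1$, where $\bar q$ is the inverse of $q'$ modulo $Q'$. The products $v=|k!\,c\,b\,h_1\cdots h_{k-1}|$ lie in $[1,V]$ with $V\ll AB^{k-1}$. By the divisor bound each value occurs $O_\eps(Q^\eps)$ times. Hence
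\[
\sum_{0<|b(a)|\le A}|S(a)|^{2^{k-1}}\ll\frac AB+\frac{Q^\eps}{B^k}\sum_{v\le V}\min\left(B,\frac1{\|v\bar q/Q'\|}\right).
\]
Any $Q'$ consecutive values of $v$ contribute $O(B+Q\log 2Q)$ to the last sum, and $B\le Q$. By \eqref{QB} the right hand side is therefore
\[
\ll \frac AB+Q^{2\eps}\,\frac{V+Q}{B^k}\ll Q^{2\eps}\frac AB .
\]
H\"older's inequality gives $\Sigma(A)\ll Q^{2\eps}AB^{-1/s}$ with $s=2^{k-2}$. So \eqref{dyadic} is $\ll Q^{2\eps}(A_0^s/B)^{1/s}$.

For $k\ge3$ we can use \eqref{vinogradov} instead. If $0<|b(a)|\le A$, then the reduced denominator $n$ of $ca/Q$ satisfies $Q/A\ll n\le Q$. By \eqref{QB} we get $|S(a)|^2\ll Q^{2\eps}(A/B)^{\beta}$, where $\beta=1/\binom k2<1$. So \eqref{dyadic} is $\ll Q^{2\eps}(A_0^s/B)^\beta$, now with $s=1+\binom k2$.

Finally, $A_0^{s_k}/B\ll Q^{s_k(1-\theta)-\theta/(k-1)}$, and this exponent is negative precisely when $\theta>\theta_k$. It remains to take $\eps$ small.
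\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We may assume that $\int f\,d\mu=0$ and $|f|\le1$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in all other choices.

Let $n$ be the largest index with $q_n^\theta\le N^{k-1}$, so that $n\to\infty$ with $N$. Put $Q=q_n$ and $q=q_{n-1}$. Split $[1,N]$ into intervals $I$ with lengths between $\frac12\min(N,Q)$ and $\min(N,Q)$. These lengths are admissible in Lemma \ref{meansquare}. It suffices to show that the average of $f(T^{P(m)}w)$ over each $I$ is $o(1)$.

Let $t_0=P(\min I)$, and let $F$ be the $Q$-periodic function on $\Z$ with $F(t)=f(T^tw)$ for $t_0\le t<t_0+Q$. By \eqref{rigid} and the triangle inequality, for each fixed $C$ we have
\[
F(t)=f(T^tw)+o(1)\qquad\text{whenever }|t-t_0|\le CQq_{n+1}^\theta .
\]
Let $m\in I$ and $0\le h<Q^\theta$. Then $t=P(m)+hq$ lies in such a range, because $|P(m)-t_0|\ll QN^{k-1}<Qq_{n+1}^\theta$ and $hq\le Q^{1+\theta}$. Applying \eqref{rigid} to $q=q_{n-1}$ as well, we obtain
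\[
f(T^{P(m)}w)=F(P(m)+hq)+o(1).
\]
We average over $m$ and $h$, and expand $F(t)=\sum_a\widehat F(a)e_Q(at)$. This gives
\[
\E_{m\in I}f(T^{P(m)}w)=\sum_{a\bmod Q}\widehat F(a)\nu(a)S(a)+o(1).
\]

Since $\sum|\widehat F(a)|^2\le1$, the terms with $Q\nmid aq$ contribute $o(1)$, by the Cauchy--Schwarz inequality and Lemma \ref{meansquare}. There are $g=\gcd(q,Q)=O(1)$ other terms. For them $a/Q\in g^{-1}\Z$, so $\widehat F(a)$ is a weighted mean of $g$ averages of $f$ over $T^g$-orbits of length $Q/g$. These are $o(1)$, because $T^g$ is uniquely ergodic.
\end{proof}

\section{The choice of residues}\label{secres}

The next lemma provides a function which takes prescribed values at most of the points $j/q$, but which cannot cancel the phase $um^l/q$ when $l\ne\deg P$. Removing a set of power residues, which is made sparse by using many primes, is the idea of Section 4 of \cite{Ka2}.

\begin{Lemma}\label{residues}
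Let $P\in\Z[t]$ have degree $k\ge2$, and let $\cL$ be a finite set of positive integers with $k\notin\cL$. Let $\psi\in C^\infty(\T^2,\R)$, $K\ge1$ and $0<\eps<1$. Then there are positive integers $L,\omega,p_0$ with the following property.

Let $q$ be a product of $\omega$ distinct primes, all larger than $p_0$ and congruent to $1$ modulo $L$, and let $u$ be coprime to $q$. Then there are $J\subset\Z/q\Z$ with $|J|\ge(1-\eps)q$ and $\Phi\in C^\infty(\T,\R)$ such that
\begin{equation}\label{values}
\Phi(j/q)=1_J(j)\,\psi(uP(j)/q,\,j/q)\qquad(j\in\Z),
\end{equation}
and
\begin{equation}\label{cancel}
\limsup_{M\to\infty}\Big|\E_{m\le M}e\Big(\frac{aum^l}q+b\pi(m)+c\Phi(\pi(m))\Big)\Big|\le\eps
\end{equation}
for all $l\in\cL$, all $\pi\in\R[t]$ of degree less than $l$, and all integers $a,b,c\in[-K,K]$ with $a\ne0$.
\end{Lemma}

\begin{proof}
Choose $K'\ge K$ so that for each $\kappa\in[-K,K]$ the function $e(\kappa\psi)$ is within $\eps/2$ of its Fourier sum over the frequencies in $[-K',K']^2$. Let $L$ be the least common multiple of $\cL\cup\{k\}$. The number $p_0$ is chosen last, and is large in terms of everything else.

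Consider the polynomials
\begin{equation}\label{W}
W(t)=a'uP(t)+b't=\sum_iw_it^i,\qquad|a'|\le K',\quad|b'|\le2K' .
\end{equation}
If $a'\ne0$, then $kw_k$ is invertible modulo $q$, and we let $\rho_W=-w_{k-1}/(kw_k)\in\Z/q\Z$. For such $W$, for $0<|a|\le K$, and for $l\in\cL$ divisible by $k$, we put
\[
E_{W,a,l}=\{j\in\Z/q\Z:\ w_k(j-\rho_W)^k\equiv-aux^l\ \text{for some }x\in\Z/q\Z\}.
\]
By the Chinese remainder theorem this is a product of subsets of the fields $\F_p$, $p\mid q$. Since $l\mid p-1$ and $l\ge2k$, each factor has at most $1+(p-1)k/l\le2p/3$ elements. So $|E_{W,a,l}|\le(2/3)^\omega q$.

The number of these sets is bounded independently of $\omega$. We fix $\omega$ so that their union has at most $\eps q$ elements, and let $J$ be the complement of this union.

Take a smooth $\tau:\R\to[0,1]$ with $\tau(0)=1$, supported in $(-\eps/16,\eps/16)$. Define
\[
\Phi\Big(\frac{j+\xi}q\Big)=\tau(\xi)\,1_J(j)\,\psi(uP(j)/q,\,j/q)\qquad(j\in\Z,\ |\xi|\le\tfrac12).
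\]
This function is smooth and satisfies \eqref{values}.

\medskip
We claim that for $W$ as in \eqref{W}, $0<|a|\le K$, $l\in\cL$, and any $Z\in(\Z/q\Z)[t]$ of degree less than $l$,
\begin{equation}\label{claim}
\E_{x\bmod q}1_J(Z(x))\,e_q\big(aux^l+W(Z(x))\big)\ll p_0^{-1/2}.
\end{equation}
The implied constant depends only on $k$, $\cL$ and $K'$. Put $\phi=aut^l+W(Z(t))$.

Suppose first that $\phi$ is a constant polynomial modulo every $p\mid q$. Since $\deg Z<l$, this forces $a'\ne0$. In $\F_p[t]$ we have $W(Z)-\zeta=-aut^l$ for some constant $\zeta$, so $Z$ is nonconstant and $k\mid l$. If $\rho\in\overline{\F_p}$ is a root of $W-\zeta$, then $Z-\rho$ divides $t^l$, and so $\rho=Z(0)$. Thus $W-\zeta=w_k(t-\rho)^k$. Comparing the coefficients of $t^{k-1}$ gives $\rho=\rho_W$. Therefore $w_k(Z-\rho_W)^k\equiv-aut^l\pmod q$. All values of $Z$ then lie in $E_{W,a,l}$, and the average in \eqref{claim} is zero.

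Otherwise, fix $p\mid q$ modulo which $\phi$ is nonconstant. Note that $\deg\phi\le kl<p$. We fix $x$ modulo $q/p$ and average over $x$ modulo $p$. The exponential becomes a constant multiple of $e_p(v\phi(x))$, with $p\nmid v$. If $Z$ is constant modulo $p$, then $1_J(Z(x))$ is constant, and Theorem \ref{weil} gives \eqref{claim}.

If $Z$ is not constant modulo $p$, let $\chi$ be a multiplicative character of $\F_p$ of order $L$. Discard the $O(1)$ values of $x$ for which $Z(x)\equiv\rho_{W'}\pmod p$ for some $W'$ in \eqref{W} with $a'\neq0$. For the other $x$, the number $1_J(Z(x))$ is a function of the $O(1)$ roots of unity $\chi(Z(x)-\rho_{W'})$. It is therefore a linear combination, with coefficients of modulus at most $1$, of $O(1)$ functions
\[
\chi\Big(\prod_{W'}(Z(x)-\rho_{W'})^{i_{W'}}\Big),\qquad0\le i_{W'}<L .
\]
Theorem \ref{weil} applies to each of them. This proves \eqref{claim}.

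\medskip
We turn to \eqref{cancel}. Note that $\Phi(\pi(m))=0$ unless $\|q\pi(m)\|<\eps/16$. Suppose that the set of such $m$ has upper density at most $\eps/4$. Then deleting the term $c\Phi(\pi(m))$ changes the upper limit by at most $\eps/2$. What remains is a Weyl sum whose leading coefficient $au/q$ has denominator $q>p_0$. By Theorem \ref{weylinv} its upper limit is at most $\eps/2$.

Suppose now that the upper density exceeds $\eps/4$. Apply Theorem \ref{weylinv} to $q\pi$ for arbitrarily large $M$. We get $1\le n\le C(l,\eps/4)<p_0$ with $nq(\pi-\pi(0))\in\Z[t]$. So on each progression $m=m_0+nt$ we can write
\[
q\pi(m)=Z_0(t)+\xi,\qquad Z_0\in\Z[t],\quad\deg Z_0<l,\quad|\xi|\le\tfrac12 .
\]
As $n$ is invertible modulo $q$, we may use $x=m_0+nt\bmod q$ as the variable. Then $Z_0(t)$ becomes a polynomial $Z(x)$ over $\Z/q\Z$ of degree less than $l$. Put $\kappa=c\tau(\xi)$. Up to a factor of modulus $1$, the mean value on the progression is
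\[
\E_{x\bmod q}e_q(aux^l+bZ)\Big(1-1_J(Z)+1_J(Z)\,e\big(\kappa\psi(uP(Z)/q,\,Z/q)\big)\Big),
\]
where $Z=Z(x)$.

Replace $e(\kappa\psi)$ by its Fourier sum, at a cost of $\eps/2$. We are left with $O(1)$ averages of the form \eqref{claim}, with coefficients of modulus at most $1$, and with the average of $e_q(aux^l+bZ)$. The latter is $O(p_0^{-1/2})$ by Theorem \ref{weil}. For large $p_0$ this gives \eqref{cancel}.
\end{proof}

\section{Main result for $\theta<1-1/k_0$}\label{secneg}

We use the notation of Section \ref{conj}. In the next two lemmas $H\in\cG$, an irrational $\alpha$, a finite set $\cL$ of positive integers disjoint from $D$, and numbers $K\geq1$, $0<\eta<1$ are fixed. The word ``good'' means $(\cL,K,\eta)$-good. The first lemma will be used to add a new bound.

\begin{Lemma}\label{spread}
Let $f$ be smooth with integral zero, and let $\eps>0$. Every reduced fraction $u/q$ close enough to $\alpha$ has a good approach with $\|\overline{f\circ Hh_i}\|_\infty<\eps$ for all $i$.
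\end{Lemma}

\begin{proof}
Approximate $f\circ H$ within $\eps/2$ by a trigonometric polynomial $F$ with no constant term. Let $g(s)=\Lambda(\cos2\pi s,\sin2\pi s)$, omitting the second coordinate if $d=2$. For every integer vector $b\ne0$ we have $\int_\T e(b\cdot g(s))\,ds\to0$ as $\Lambda\to\infty$. Put
\[
h(x,y)=(x,y+g(qx)).
\]
If $q$ exceeds the degree of $F$, then only characters with $a=0$ contribute to $\overline{F\circ h}$. So we can fix $\Lambda$ such that $\|\overline{F\circ h}\|_\infty<\eps/2$ for all large $q$.

Let $h_i=h$, and let $\vartheta_i\to0$ be irrational. This is an approach to $u/q$, because $h$ commutes with $R_{u/q}$.

To see that it is good, approximate the functions $e(b\cdot g(s))$, $|b|_\infty\le K$, within $\eta/2$ by trigonometric polynomials. These do not depend on $q$. This reduces \eqref{good} to boundedly many Weyl sums
\[
\E_{m\le M}e\big((a+qj)\alpha_im^l\big),
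\]
with $0<|a|\le K$, with $j$ bounded, and with bounded coefficients. We have $(a+qj)\alpha_i\to au/q$ modulo $1$. If $u/q$ is close enough to $\alpha$, then Fact \ref{near}, applied to the numbers $a\alpha$, gives \eqref{good}.
\end{proof}

The second lemma produces a biased average. Define $\Xi:\T^2\times\R\to\T^d$, in cases (a), (b), (c) respectively, by
\[
\Xi(s,z,\varphi)=(s+\varphi,z),\qquad(s,z,\varphi),\qquad(s,\varphi).
\]
For $\sigma=\pm1$ and $\eps>0$ we consider the following condition on $H$:
\begin{equation}\label{reach}
\text{for all $(s,z)\in\T^2$ there is $\varphi\in\R$ with }\sigma f_0(H\Xi(s,z,\varphi))>1-\eps .
\end{equation}
It always holds in cases (b) and (c). In case (a) it says that every curve $H(\T\times\{z\})$ meets the set $\{\sigma f_0>1-\eps\}$.

\begin{Lemma}\label{bias}
Let $P\in\Z[t]$ have degree $k\in D$, let $0<\eps<1/100$, and assume \eqref{reach}. Arbitrarily close to $\alpha$ there is a reduced fraction $u/q$ with a good approach $(h_N,\vartheta_N)$ such that for all large $N$
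\begin{equation}\label{biased}
\sigma\E_{m\le N}f_0\big(T_{Hh_N,\alpha_N}^{P(m)}H(0)\big)>1-12\eps .
\end{equation}
\end{Lemma}

\begin{proof}
By compactness we can cut $[0,1]^2$ into small closed squares, on each of which one value of $\varphi$ works in \eqref{reach}. Using bump functions inside these squares we obtain $\psi\in C^\infty(\T^2,\R)$ with $\psi(s,0)=0$ for all $s$, and an open set $\Omega$ of measure greater than $1-\eps$, such that
\[
\sigma f_0\big(H\Xi(s,z,\psi(s,z))\big)>1-\eps\qquad\text{for }(s,z)\in\Omega .
\]

Put $\eta'=\eta/4$. Apply Lemma \ref{residues} with $\min(\eps,\eta')$ in place of $\eps$. By Dirichlet's theorem we can take the $\omega$ prime factors of $q$ as large as we like. Then one of any $\omega+1$ consecutive integers is coprime to $q$, so $u/q$ can be taken arbitrarily close to $\alpha$. We obtain $J$ and $\Phi$, and $\Phi(0)=0$.

By Theorem \ref{weil}, the points $(uP(j)/q,\,j/q)$, $j\bmod q$, become equidistributed in $\T^2$ as the prime factors of $q$ grow. So we may assume that at least $(1-2\eps)q$ of them lie in $\Omega$. From now on $u$, $q$ and $\Phi$ are fixed, and implied constants may depend on them.

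\medskip
We now define the slow coordinate. Fix an irrational $0<\lambda<\eta'/4$ and put
\[
\vartheta_N=\lambda/P(N),\qquad\text{so that}\quad|\vartheta_N|\asymp N^{-k}.
\]
The functions $t\mapsto\vartheta_NP(Nt)$ converge to $\lambda t^k$ with all derivatives, locally uniformly. So for large $N$ they have inverse branches on $[\lambda\eps^k/4,\,3\lambda/2]$, and these converge there to $(s/\lambda)^{1/k}$ with all derivatives. Multiply the inverse branch by $N/q$ and by a fixed cutoff, which is supported in this interval and equals $1$ on $[\lambda\eps^k/2,\,\lambda]$. We get $G=G_N\in C^\infty(\T,\R)$, supported in $(0,2\lambda)$, with
\begin{equation}\label{G}
\|G\|_{C^j}\ll_jN,\qquad G(\vartheta_NP(m))=\frac mq\quad\text{for }\eps N\le m\le N .
\end{equation}
Define $h_N\in\cG$ by
\begin{align*}
\text{(a)}\quad&h_N(x,y)=(x+\Phi(z),\,z),&&z=y+G(qx);\\
\text{(b)}\quad&h_N(x,y_1,y_2)=(x,\,z,\,y_2+\Phi(z)),&&z=y_1+G(qx);\\
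\text{(c)}\quad&h_N(x,y)=(x,\,y+\Phi(z)),&&z=G(qx).
\end{align*}
In each case $h_N(s,0)=\Xi(s,z,\Phi(z))$ with $z=G(qs)$. In particular $h_N(0)=0$.

\medskip
Let us check that this is an approach. We have $\Lip(h_N)\ll N\ll|\vartheta_N|^{-1/k_0}$, since $k\ge k_0$.

In cases (a) and (b) we can write $h_N=VV_N$, where $V_N$ adds $G(qx)$ to the second coordinate, and $V$ is independent of $N$ and commutes with all $R_\beta$. The map $V_NR_{\alpha_N}V_N^{-1}$ adds $\alpha_N$ to $x$, and adds $G(qx+\vartheta_N)-G(qx)$ to the second coordinate. This difference is $O_j(N^{1-k})$ in each $C^j$. Hence $h_NR_{\alpha_N}h_N^{-1}\to R_{u/q}$.

In case (c) the corresponding difference is $\Phi(G(qx+\vartheta_N))-\Phi(G(qx))$. Its $C^j$ norm is $O_j(N^{j+1-k})$ for integers $j\ge0$. By interpolation its $C^r$ norm is $O(N^{r+1-k})$, which tends to $0$.

\medskip
Next we prove \eqref{biased}. Let $\eps N\le m\le N$, and suppose that $m\bmod q\in J$ and that $(s,z)=(uP(m)/q,\,m/q)$ lies in $\Omega$. For large $N$ this covers at least $(1-5\eps)N$ values of $m$. By \eqref{G} and \eqref{values},
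\[
T_{Hh_N,\alpha_N}^{P(m)}H(0)=Hh_N(P(m)\alpha_N,0)=H\Xi\Big(s+\frac{\vartheta_NP(m)}q,\,z,\,\psi(s,z)\Big).
\]
Here $0\le\vartheta_NP(m)\le\lambda$. Provided that $q$ was chosen large in terms of $H$ and $\eps$, the value of $\sigma f_0$ at this point exceeds $1-2\eps$. As $|f_0|\le1$, we get \eqref{biased}.

\medskip
It remains to show that the approach is good. Fix $w$, $l\in\cL$ and a character $\gamma$ as in \eqref{good}, and write $\vartheta=\vartheta_N$. In all three cases $\gamma(h_NR_{m^l\alpha_N}w)$ is a constant of modulus $1$ times
\begin{equation}\label{term}
e\big(a\alpha_Nm^l+bz(m)+c\Phi(z(m))\big),\qquad z(m)=z_0+G(s_0+\vartheta m^l).
\end{equation}
Here $a\neq0$, the integers $a,b,c$ lie in $[-K,K]$, and the real numbers $z_0,s_0$ depend on $w$. Let $C=C(l,\eta')$ be the constant of Theorem \ref{weylinv}. We distinguish two ranges of $M$.

Suppose that $|\vartheta|M^l>C$. For large $N$ we have $\|n\vartheta\|=n|\vartheta|$ for all $n\le C$. So by Theorem \ref{weylinv} fewer than $\eta'M$ of the points $s_0+\vartheta m^l$, $m\le M$, lie in $[0,2\lambda]$ modulo $1$. For all other $m$ we have $z(m)=z_0$. The average of \eqref{term} therefore has modulus at most
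\[
2\eta'+\Big|\E_{m\le M}e(a\alpha_Nm^l)\Big| .
\]
By Fact \ref{near} this is at most $3\eta'$ for $M\ge M_1$ and large $N$, provided that $u/q$ was chosen close enough to $\alpha$.

Suppose that $|\vartheta|M^l\le C$. By \eqref{cancel} and Lemma \ref{uniform} there is $B$, independent of $N$, such that
\[
\Big|\E_{m\in I}e\Big(\frac{aum^l}q+b\pi(m)+c\Phi(\pi(m))\Big)\Big|\le2\eta'
\]
for all blocks $I$ of $B$ consecutive integers and all $\pi$ of degree less than $l$. Regard $z$ as a function of a real variable $m\in[0,M]$. Its $l$-th derivative is a linear combination of the terms
\[
G^{(j)}(s_0+\vartheta m^l)\,\vartheta\,(\vartheta m^l)^{j-1},\qquad1\le j\le l,
\]
so it is $O(N^{1-k})$. Hence on each block $I\subset[1,M]$ the function $z$ is within $O(B^lN^{1-k})$ of a polynomial of degree less than $l$. Moreover $\alpha_Nm^l=um^l/q+\vartheta m^l/q$, and on $I$ the last term varies by $O(B|\vartheta|^{1/l})$.

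Both errors tend to $0$ as $N\to\infty$, uniformly in $w$, $M$ and $I$. So for large $N$ the average of \eqref{term} over each block has modulus at most $3\eta'$. If $M\ge B/\eta'$, the average over $m\le M$ has modulus at most $4\eta'=\eta$.

We have proved \eqref{good} in both ranges, with $M_2$ independent of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
We make a countable list of requests of two kinds.
\begin{itemize}
\item Triples $(f,l,\eps)$. Here $f$ runs over a countable set of smooth functions that is dense among the continuous functions of integral zero, $l\notin D$, and $\eps>0$ is rational.
\item Quadruples $(P,w,\sigma,\eps)$. Here $\deg P\in D$, $w$ runs over a countable dense subset of $\T^d$, $\sigma=\pm1$, and $\eps\in(0,1/100)$ is rational.
\end{itemize}
Before each quadruple we also insert the triple $(\phi-\int\phi,\,1,\,\int\phi)$, where $\phi\ge0$ is a nonzero smooth function supported in $\{\sigma f_0>1-\eps\}$. Once a bound for this triple is obeyed, Fact \ref{circle} gives $\overline{\phi\circ H}>0$, and so \eqref{reach} holds also in case (a).

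We construct $H_n\in\cG$, irrational numbers $\alpha_n$, maps $T_n=T_{H_n,\alpha_n}$, and open sets $O_n\subset\cX\times\R$ containing $(T_n,\alpha_n)$. We start from $H_0=\mathrm{id}$, any irrational $\alpha_0$, and $O_0=\cX\times\R$. At each stage $T_n$ will obey a finite list of bounds, which is initially empty.

At stage $n$ we treat the $n$-th request. If it is a quadruple, we first compose $H_{n-1}$ on the right with a translation so that $H_{n-1}(0)=w$. This changes neither $T_{n-1}$ nor $\Lip(H_{n-1})$, and it preserves \eqref{reach}. We apply Lemma \ref{stable} to the current list of bounds. We then apply Lemma \ref{spread} to a triple, or Lemma \ref{bias} to a quadruple. The resulting fraction $u_n/q_n$ is taken in $U$, with $q_n$ larger than the earlier denominators, and so close to $\alpha_{n-1}$ that
\[
(S_n,u_n/q_n)\in O_{n-1},\qquad\text{where}\quad S_n=T_{H_{n-1},u_n/q_n}.
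\]

Take a late term $(h,\vartheta)$ of the approach. Put $H_n=H_{n-1}h$, $\delta_n=|\vartheta|$ and $\alpha_n=(u_n+\vartheta)/q_n$. If the term is late enough, then $T_n$ obeys the old bounds, $(T_n,\alpha_n)\in O_{n-1}$, and
\begin{equation}\label{lip}
\Lip(H_n)\,\delta_n^{1/k_0+1/n}<\frac1n,\qquad\Lip(H_{n-1})\,q_n\delta_n<\frac1{4n}.
\end{equation}
We can also ensure that $(T,\alpha)=(T_n,\alpha_n)$ satisfies
\begin{equation}\label{open}
0<|q_n\alpha-u_n|<2\delta_n,\qquad\max_{0\le t\le q_n^2}\sup_{w'}\dist(T^tw',S_n^tw')<\frac1n .
\end{equation}
If the request is a triple, then by Fact \ref{circle} the map $T_n$ obeys $(f,l,\eps,M_0)$ for some $M_0$, and we add this bound to the list. If it is a quadruple, then for some $N>1/\eps$ the map $T=T_n$ satisfies
\begin{equation}\label{dev}
\sigma\E_{m\le N}f_0(T^{P(m)}w)>1-12\eps .
\end{equation}
Conditions \eqref{open} and \eqref{dev} are open. We choose a neighbourhood $O_n$ of $(T_n,\alpha_n)$ on which they hold, with $\overline{O_n}\subset O_{n-1}$ and with diameter less than $1/n$ in a complete metric. The pairs $(T_n,\alpha_n)$ then converge to a point $(T,\alpha)$ lying in every $O_n$.

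\medskip
Every bound in the list passes to the limit $T$, with $\le\eps$ in place of $<\eps$. This proves (2), with Lebesgue measure as the limit. The case $l=1$ shows that $T$ is uniquely ergodic. Since Lebesgue measure has full support, $T$ is minimal.

Fix $P$, $\sigma$ and $\eps$. The set of $w$ for which \eqref{dev} holds with some $N>1/\eps$ is open, and it contains our countable dense set. The intersection of these sets is residual, which proves (3).

We now prove (1). By \eqref{lip} and \eqref{open} we have $0<|q_n\alpha-u_n|<1/(2q_n)$ for all $n$. So $\alpha$ is irrational, and each $u_n/q_n$ is one of its convergents. Let $(r_j)$ be the sequence of all denominators of convergents of $\alpha$. Consecutive ones are coprime, and
\[
\frac1{2r_{j+1}}<\|r_j\alpha\|<\frac1{r_{j+1}} .
\]
Fix $\theta<1-1/k_0$. For large $j$ choose $n$ with $q_n<r_{j+1}\le q_{n+1}$. Then $r_{j+1}$ is at least the denominator following $q_n$, so $r_{j+1}>1/(4\delta_n)$.

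Let $t=hr_j$ with $0\le h\le r_{j+1}^\theta$. Then $t\le q_{n+1}^2$, and
\[
\Big\|\frac{tu_{n+1}}{q_{n+1}}\Big\|\le\|t\alpha\|+2q_{n+1}\delta_{n+1}\le(4\delta_n)^{1-\theta}+2q_{n+1}\delta_{n+1}.
\]
By \eqref{open} at stage $n+1$, for every $w$ we get
\[
\dist(T^tw,w)\le\frac1{n+1}+\Lip(H_n)\big((4\delta_n)^{1-\theta}+2q_{n+1}\delta_{n+1}\big).
\]
This tends to $0$ by \eqref{lip}. Hence $T$ is $\theta$-rigid along $(r_j)$.

Finally, $T^{r_j}\to\mathrm{id}$ uniformly, so every eigenvalue $\zeta$ of $T$ on $L^2$ satisfies $\zeta^{r_j}\to1$. Since $\gcd(r_j,r_{j+1})=1$, no root of unity other than $1$ is an eigenvalue. So each $T^n$, $n\ge1$, is ergodic for Lebesgue measure. If $\nu$ is a $T^n$-invariant probability measure, then $\frac1n\sum_{0\le i<n}T^i_*\nu$ is $T$-invariant, so it is Lebesgue measure. Thus $\nu$ is absolutely continuous, and by ergodicity it equals Lebesgue measure. Therefore $T$ is totally uniquely ergodic.
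\end{proof}

\end{document}
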